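\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\slt}{\mathfrak{sl}_2}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A sharp lower bound for the conformal weight of a simple current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
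We prove that every non-trivial simple current of a strongly rational vertex operator algebra has positive conformal weight, even when other modules have negative weight. More precisely, the weight is at least $1-1/N$, where $N$ is the order of the simple current modulo spectral flow. This bound is sharp for every $N$, and the weights below $1$ are quantized. As a corollary, a finite order automorphism of a holomorphic vertex operator algebra which has order $N$ modulo inner automorphisms has a twisted module of conformal weight at least $1-1/N$. Unitarity is not assumed, and the central charge is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

A vertex operator algebra $V=\bigoplus_{n\geq 0}V_n$ with $V_0=\C\vac$ is called strongly rational if it is simple, rational, $C_2$-cofinite and isomorphic to its contragredient module. Each irreducible $V$-module $M$ has a grading
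\[
M=\bigoplus_{n\geq 0}M_{h(M)+n},\qquad M_{h(M)}\neq 0,
\]
and the rational number $h(M)$ is its conformal weight. If $V$ is not unitary, conformal weights can be negative. The Virasoro minimal model of central charge $-22/5$, for instance, has a module of weight $-1/5$.

A simple current is an irreducible module which is invertible for the fusion product. Simple currents are the building blocks of cyclic orbifolds and of many extensions of vertex operator algebras. In these constructions one needs their weights to be positive, and this is usually imposed as a hypothesis (see \cite{EMS,Mol}). This leads to the following question.

\begin{problem*}[Positivity of simple currents]
Does every simple current $J\not\cong V$ of a strongly rational vertex operator algebra $V$ have positive conformal weight? If so, what is the best lower bound?
\end{problem*}

The general formulation is ours, but it contains two questions from the literature. M\"oller \cite{Mol} conjectured that positivity of conformal weights passes to fixed-point subalgebras. For a cyclic group acting on a holomorphic vertex operator algebra, this is a statement about simple currents. The second question concerns holomorphic $\Z$-graded vertex operator superalgebras of central charge $24$ with non-trivial odd part. Van Ekeren and Rodr\'iguez Morales obtained a list of candidates for their weight one Lie superalgebras, which has $1106$ entries in its revised form. Sun, Wang and Williams \cite[\S 1]{SWW} showed that none of these belongs to an automorphic product of singular weight. They regard this as evidence that the superalgebras do not exist, and record the existence question as open.

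We solve the problem in general. Let $H$ be a Cartan subalgebra of the reductive Lie algebra $V_1$. An element $\mu\in H$ with integral eigenvalues on $V$ defines a simple current $V^{(\mu)}$ by spectral flow. We call these simple currents inner. The outer order of a simple current is the least positive exponent for which its power is inner. If $V_1=0$, this is the usual order.

\begin{thm*}[Theorem \ref{thm:main}]
Let $V$ be strongly rational and let $J\not\cong V$ be a simple current of outer order $N$. Then
\[
h(J)>0\qquad\text{and}\qquad h(J)\geq 1-\frac1N .
\]
If $h(J)<1$, then each weight $\lambda$ of $H$ on $J_{h(J)}$ has multiplicity one and
\[
h(J)=\frac{(\lambda,\lambda)}2+1-\frac1k
\]
for a positive multiple $k$ of $N$.
\end{thm*}

In particular, when $V_1=0$, the only possible weights below $1$ are $\frac12,\frac23,\frac34,\dots$. The parafermion algebras show that all of them occur and that the bound is sharp.

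For the proof we tensor $J$ with a module of a rank one lattice vertex operator algebra, chosen so that a lowest weight vector of $J$ acquires weight one. In a suitable extension this vector behaves like a root vector for a real root of a Lie superalgebra. Its root strings are finite, and their lengths determine the norm of the root and hence $h(J)$.

Several ingredients have a history. The passage from $J$ to a field of weight one reverses the parafermion construction of Zamolodchikov and Fateev \cite{ZF}. Deducing that a level is integral from the nilpotence of a current is a standard argument, which Dong and Mason \cite{DM06} applied to $V_1$. For the moonshine module, weights of the form $1-1/k$ are familiar from Tuite's work on the genus zero property \cite{Tui}. Carnahan \cite{Car} and Paquette, Persson and Volpato \cite{PPV} explained them by the real roots of Borcherds--Kac--Moody algebras. Their constructions are tied to central charge $24$ by the no-ghost theorem, which we do not need.

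The theorem gives a sharp form of the holomorphic case of M\"oller's conjecture.

\begin{cor*}[Corollary \ref{cor:twisted}]
Let $V$ be strongly rational and holomorphic, and let $g\neq 1$ be an automorphism of finite order whose image in $\Out(V)$ has order $N$. Then the conformal weight of the irreducible $g$-twisted module is positive and at least $1-1/N$.
\end{cor*}

It also rules out the superalgebras above, in every central charge, provided that their even part is strongly rational (Corollary \ref{cor:super}).

Sections \ref{sec:voa} and \ref{sec:sc} collect the facts on vertex operator algebras and simple currents that we use. In Section \ref{sec:roots} we attach roots to a simple current of weight less than one and study their strings. Section \ref{sec:proof} contains the proofs of the theorem and its corollaries.

\section{Strongly rational vertex operator algebras}\label{sec:voa}

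We write $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$ for vertex operators and $L_n$ for the Virasoro modes. The contragredient of a module $M$ is denoted by $M'$. General references are \cite{FHL,LL}.

Let $V$ be strongly rational. Then $L_1V_1=0$ by \cite{Li94}. There are finitely many irreducible modules, and their conformal weights are rational \cite{DLM00}. By Huang's theorem \cite{Hua}, the modules form a modular tensor category $\Rep(V)$ with fusion product $\boxtimes$ and twist $\theta=e^{2\pi iL_0}$. We call $V$ holomorphic if it is its only irreducible module.

We denote the categorical dimension of an irreducible module $M$ by $d(M)$. It equals $S_{M,V}/S_{V,V}$, where $S$ is the modular $S$-matrix \cite{DLN}. If all irreducible modules other than $V$ have positive conformal weight, then all $d(M)$ are positive \cite{DJX}.

The space $V_1$ is a Lie algebra with bracket $a_{(0)}b$. It has a non-degenerate invariant form defined by $a_{(1)}b=(a,b)\vac$.

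\begin{thm}[\cite{DM04,Mas}]\label{thm:mason}
The Lie algebra $V_1$ is reductive. If $H$ is a Cartan subalgebra, then the Heisenberg algebra generated by $H$ extends to a lattice subalgebra $V_\Lambda\subset V$, where $\Lambda\subset H$ is an even positive definite lattice of rank $\dim H$.
\end{thm}

Every weak $V_\Lambda$-module is a direct sum of modules $V_{\Lambda+\lambda}$ with $\lambda$ in the dual lattice $\Lambda^\vee$ \cite{DLM97}. Hence $H$ acts semisimply on every $V$-module, with weights in $\Lambda^\vee$. In particular, an $H$-weight $\lambda$ satisfies
\begin{equation}\label{eq:posdef}
(\lambda,\lambda)\geq 0,\quad\text{with equality only for }\lambda=0 .
\end{equation}
We fix $H$ from now on. The case $H=0$ is allowed.

For $\mu\in\Q\otimes\Lambda$ we define Li's operator
\[
\Delta(\mu,z)=z^{\mu_{(0)}}\exp\Big(-\sum_{n\geq1}\frac{\mu_{(n)}}{n}(-z)^{-n}\Big).
\]
The spectral flow $M^{(\mu)}$ of a module $M$ is the space $M$ with the vertex operators $Y_M(\Delta(\mu,z)v,z)$.

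\begin{prp}[\cite{Li96,Li97,DLM96}]\label{prp:flow}
Let $M$ be an irreducible $V$-module and $\mu\in\Q\otimes\Lambda$.
\begin{enumerate}
\item $M^{(\mu)}$ is an irreducible twisted module for the automorphism $\exp(\pm2\pi i\mu_{(0)})$, where the sign depends only on the convention for twisted modules. Its conformal grading is given by
\begin{equation}\label{eq:flow}
L_0+\mu_{(0)}+\tfrac12(\mu,\mu).
\end{equation}
\item If $\mu_{(0)}$ has integral eigenvalues on $V$, then $M^{(\mu)}$ is untwisted and $M^{(\mu)}\cong V^{(\mu)}\boxtimes M$. For two such elements, $V^{(\mu)}\boxtimes V^{(\nu)}\cong V^{(\mu+\nu)}$.
\end{enumerate}
\end{prp}

The vacuum module is recognized by the following criterion.

\begin{prp}[\cite{Li94}]\label{prp:vacuum}
An irreducible $V$-module which contains a non-zero vector annihilated by $L_{-1}$ is isomorphic to $V$.
\end{prp}

\section{Simple currents and their extensions}\label{sec:sc}

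\begin{definition}
A simple current is an invertible object $J$ of $\Rep(V)$. Its powers for the fusion product are denoted by $J^m$, $m\in\Z$. It is inner if $J\cong V^{(\mu)}$ for some $\mu$ as in Proposition \ref{prp:flow}(2). Its outer order is the least $N\geq1$ such that $J^N$ is inner.
\end{definition}

The isomorphism classes of simple currents form a finite abelian group with $J^{-1}\cong J'$, and the inner ones form a subgroup. Since $d(J)d(J')=1$ and $d(J)=d(J')$, we have $d(J)=\pm1$. The braiding on $J\boxtimes J$ is a scalar $q(J)$, and
\begin{equation}\label{eq:spin}
q(J)=d(J)\,e^{2\pi i h(J)}
\end{equation}
(see \cite{CKL,EGNO}).

The next proposition is a known form of the simple current extension theorem. It makes no assumption on the signs of the conformal weights, so the extension may a priori contain vectors of negative weight.

\begin{prp}[\cite{HKL,CKL,CKM}]\label{prp:ext}
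Let $B$ be strongly rational and let $X$ be a simple current of $B$ of order $r$ with $h(X)\in\Z$. Put $\varepsilon=d(X)$. Then
\[
A=\bigoplus_{j\in\Z/r\Z}X^j
\]
is a $\Z$-graded conformal vertex superalgebra extending $B$. The summand $X^j$ is even if $\varepsilon^j=1$ and odd otherwise. Each product $X^i\times X^j\to X^{i+j}$ is a non-zero intertwining operator.
\end{prp}

Indeed, \eqref{eq:spin} shows that the pointed braided category generated by $X$ has quadratic form $j\mapsto\varepsilon^{j^2}$. It is therefore equivalent to the category of $\Z/r\Z$-graded vector spaces with trivial associator and braiding $\varepsilon^{ij}$ \cite[\S 8.4]{EGNO}. The group algebra is a commutative superalgebra in this category, and the cited papers identify such objects with extensions of $B$.

\begin{lem}\label{lem:pairing}
In Proposition \ref{prp:ext}, identify $X^{-1}$ with $X'$. There is a constant $c\neq0$ such that
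\[
x_{(1)}y=c\,\langle y,x\rangle\vac
\]
for all $x\in X$ and $y\in X'$ of conformal weight one with $L_1x=0$.
\end{lem}

\begin{proof}
Since $X\boxtimes X'\cong B$, the intertwining operators $X\times X'\to B$ form a one-dimensional space. Applying skew-symmetry and then the adjoint to the action of $B$ on $X$ gives a non-zero element $\mathcal Y$ of this space \cite[\S\S 5.4, 5.5]{FHL}. In terms of the invariant form on $B$ with $\langle\vac,\vac\rangle=1$, it satisfies
\[
\langle\mathcal Y(x,z)y,\vac\rangle
=\big\langle y,\,e^{z^{-1}L_{-1}}e^{zL_1}(-z^{-2})^{L_0}x\big\rangle .
\]
For $x$ and $y$ as in the statement, the right hand side is $-z^{-2}\langle y,x\rangle$. The product in $A$ is a non-zero multiple of $\mathcal Y$, and $x_{(1)}y$ lies in $B_0=\C\vac$. The lemma follows.
\end{proof}

\section{Roots attached to simple currents}\label{sec:roots}

The following is our main result. It is proved in Section \ref{sec:proof}.

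\begin{thm}\label{thm:main}
Let $V$ be strongly rational and let $J$ be a simple current of outer order $N$.
\begin{enumerate}
\item If $J\not\cong V$, then $h(J)>0$.
\item Suppose that $h(J)<1$, and let $\lambda$ be an $H$-weight of $J_{h(J)}$. Then $\lambda$ has multiplicity one and
\[
h(J)=\frac{(\lambda,\lambda)}2+1-\frac1k
\]
for a positive integer $k$, which is even if $d(J)=-1$. The element $k\lambda$ has integral eigenvalues on $V$, and $J^k\cong V^{(k\lambda)}$. In particular, $N$ divides $k$.
\item We have $h(J)\geq 1-1/N$.
\end{enumerate}
\end{thm}

We begin with the usual computation of weight strings for $\slt$ and $\mathfrak{osp}_{1|2}$, in a form that needs only one commutation relation.

\begin{lem}\label{lem:string}
Let $\varepsilon=\pm1$ and let $E,F,G$ be endomorphisms of a complex vector space with $EF-\varepsilon FE=G$. Let $v_0\neq0$ satisfy $Fv_0=0$, and put $v_n=E^nv_0$. Suppose that there are constants $a$ and $b\neq0$ with
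\[
Gv_n=(a+nb)v_n\qquad(n\geq0),
\]
and that $v_n=0$ for large $n$. If $l\geq 0$ is maximal with $v_l\neq0$, then $a=-lb/2$. Moreover, $l$ is even if $\varepsilon=-1$.
\end{lem}

\begin{proof}
From $FE=\varepsilon(EF-G)$ we obtain $Fv_{n+1}=c_{n+1}v_n$ by induction, where
\[
c_0=0,\qquad c_{n+1}=\varepsilon(c_n-a-nb).
\]
For $\varepsilon=1$ the solution is $c_{n+1}=-(n+1)(a+nb/2)$. For $\varepsilon=-1$ it is $c_{2j}=jb$ and $c_{2j+1}=a+jb$. Since $v_{l+1}=0$ and $v_l\neq0$, we have $c_{l+1}=0$, which gives both claims.
\end{proof}

In the rest of this section, $J$ is a simple current with $h=h(J)<1$, and $\lambda$ is an $H$-weight of $J_h$. We put $\varepsilon=d(J)$.

Let $\C\alpha$ be a line with bilinear form given by
\[
(\alpha,\alpha)=2-2h\in\Q_{>0}.
\]
Choose a positive multiple $r$ of the order of $J$ such that $r(\alpha,\alpha)\in2\Z$. Then $K=\Z r\alpha$ is an even positive definite lattice, and $\alpha$ has order $r$ in $K^\vee/K$. The algebra $B=V\otimes V_K$ is strongly rational, and
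\[
X=J\otimes V_{K+\alpha}
\]
is a simple current of $B$ of order $r$ and dimension $\varepsilon$. Its conformal weights are integers, because $h+(\alpha,\alpha)/2=1$.

Let $A$ be the extension given by Proposition \ref{prp:ext}. Write $\mathcal F_m$ for the Fock space of momentum $m\alpha$, with lowest weight vector $e^{m\alpha}$. Then
\begin{equation}\label{eq:charge}
A=\bigoplus_{m\in\Z}A^{[m]},\qquad A^{[m]}=J^m\otimes\mathcal F_m .
\end{equation}
This is the eigenspace decomposition of the derivation $\alpha_{(0)}$, so it is compatible with products. We call $m$ the charge.

The conformal weights on $A^{[m]}$ are at least $h(J^m)+m^2(\alpha,\alpha)/2$, and there are only finitely many different modules $J^m$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:growth}
\text{all conformal weights on }A^{[m]}\text{ are at least }(1-h)m^2-C .
\end{equation}
Although $A$ might have negative weights, $A^{[0]}=V\otimes\mathcal F_0$ has none, and its weight zero space is $\C\vac$.

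We equip $\widetilde H=H\oplus\C\alpha\subset A^{[0]}$ with the orthogonal sum of the two forms and put
\begin{equation}\label{eq:root}
\gamma=\lambda+\alpha,\qquad b=(\gamma,\gamma)=(\lambda,\lambda)+2-2h .
\end{equation}
By \eqref{eq:posdef} we have $b>0$. Let $U\subset J_h$ and $U'\subset J'_h$ be the subspaces of $H$-weight $\lambda$ and $-\lambda$. We define the root spaces
\[
R_+=U\otimes e^{\alpha}\subset A^{[1]},\qquad R_-=U'\otimes e^{-\alpha}\subset A^{[-1]}.
\]
Their elements have conformal weight one and $\widetilde H$-weight $\pm\gamma$. They are annihilated by $L_1$ and by $a_{(n)}$ for $a\in\widetilde H$ and $n\geq1$.

\begin{prp}\label{prp:ope}
There is a perfect pairing $\beta\colon R_+\times R_-\to\C$ such that
\[
x_{(0)}y=\beta(x,y)\gamma,\qquad x_{(1)}y=\beta(x,y)\vac,\qquad x_{(n)}y=0\quad(n\geq2)
\]
for all $x\in R_+$ and $y\in R_-$.
\end{prp}

\begin{proof}
The vector $x_{(n)}y$ lies in $A^{[0]}$ and has conformal weight $1-n$. This proves the third relation and allows us to define $\beta$ by the second. Since $L_1H=0$, the action of $H$ on $J'$ is the negative transpose of its action on $J$. Thus $U'$ is dual to $U$, and $\beta$ is perfect by Lemma \ref{lem:pairing}.

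The vector $x_{(0)}y$ lies in $V_1\oplus\C\alpha$ and has $H$-weight zero. As $H$ is its own centralizer in $V_1$, it lies in $\widetilde H$. For $a\in\widetilde H$ we compute
\[
a_{(1)}x_{(0)}y=[a_{(1)},x_{(0)}]y=(a,\gamma)\,x_{(1)}y=(a,\gamma)\beta(x,y)\vac .
\]
The form on $\widetilde H$ is non-degenerate, so the first relation follows.
\end{proof}

We fix $x\in R_+$ and $y\in R_-$ with $\beta(x,y)=1$. The commutator formula in $A$ gives
\begin{equation}\label{eq:comm}
x_{(m)}y_{(n)}-\varepsilon\,y_{(n)}x_{(m)}=\gamma_{(m+n)}+m\,\delta_{m+n,0}.
\end{equation}
We apply Lemma \ref{lem:string} to three strings.

\begin{prp}\label{prp:root}
The root $\gamma$ has the following properties.
\begin{enumerate}
\item $(\gamma,\gamma)=2/k$ for a positive integer $k$, which is even if $\varepsilon=-1$. Moreover,
\[
x_{(-1)}^k\vac\neq0,\qquad x_{(-1)}^{k+1}\vac=0 .
\]
\item $\dim R_+=1$.
\item $k(\lambda,\nu)\in\Z$ for every $H$-weight $\nu$ of $V$.
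\end{enumerate}
\end{prp}

\begin{proof}
(1) Take $E=x_{(-1)}$, $F=y_{(1)}$ and $v_0=\vac$. By \eqref{eq:comm} we have $G=\gamma_{(0)}-1$. The vector $v_n$ has $\widetilde H$-weight $n\gamma$, so $Gv_n=(-1+nb)v_n$. It has charge $n$ and conformal weight $n$, so it vanishes for large $n$ by \eqref{eq:growth}. Let $k$ be maximal with $v_k\neq0$. Lemma \ref{lem:string} gives $kb=2$ and the statement on the parity of $k$.

For the other two parts we take $E=x_{(0)}$, $F=y_{(0)}$ and $G=\gamma_{(0)}$. The operators $E$ and $F$ preserve the conformal weight and change the charge by $1$ and $-1$. They are therefore locally nilpotent by \eqref{eq:growth}.

(2) If $\dim R_+>1$, there is a non-zero $v_0\in R_+$ with $\beta(v_0,y)=0$. Then $(v_0)_{(n)}y=0$ for all $n\geq0$ by Proposition \ref{prp:ope}, and skew-symmetry gives $Fv_0=0$. Lemma \ref{lem:string} applies with $a=b$. It yields $b=-lb/2$ for some $l\geq0$, which contradicts $b>0$.

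(3) Let $v\in V\otimes\vac$ be a non-zero vector of $H$-weight $\nu$. Choose $j\geq0$ maximal with $F^jv\neq0$, and put $v_0=F^jv$. Lemma \ref{lem:string} applies with $a=(\lambda,\nu)-jb$. Hence $(\lambda,\nu)=jb-lb/2$ for an integer $l$, and $k(\lambda,\nu)=2j-l$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By \eqref{eq:root} and Proposition \ref{prp:root}, a simple current of weight $h<1$ satisfies
\begin{equation}\label{eq:weight}
h=\frac{(\lambda,\lambda)}2+1-\frac1k\geq0 .
\end{equation}
We first determine when equality holds.

\begin{lem}\label{lem:zero}
A simple current $J$ with $h(J)\leq0$ is isomorphic to $V$.
\end{lem}

\begin{proof}
By \eqref{eq:weight} and \eqref{eq:posdef} we have $h=0$, $\lambda=0$ and $k=1$. Therefore $\varepsilon=1$, $\gamma=\alpha$, $(\alpha,\alpha)=2$ and $x_{(-1)}x=0$. Relation \eqref{eq:comm} gives $y_{(0)}x_{(-1)}=x_{(-1)}y_{(0)}-\alpha_{(-1)}$, so
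\[
0=y_{(0)}x_{(-1)}^2\vac=-x_{(-1)}\alpha-\alpha_{(-1)}x .
\]
Since $[\alpha_{(-1)},x_{(-1)}]=2x_{(-2)}$, we also have $x_{(-1)}\alpha=\alpha_{(-1)}x-2L_{-1}x$. Together these identities give
\[
L_{-1}x=\alpha_{(-1)}x .
\]
Write $x=u\otimes e^\alpha$ with $0\neq u\in J$. As $L_{-1}e^\alpha=\alpha_{(-1)}e^\alpha$, it follows that $L_{-1}u=0$. Now Proposition \ref{prp:vacuum} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:zero}.

All claims of part (2) except the isomorphism $J^k\cong V^{(k\lambda)}$ and its consequence for $N$ are contained in Proposition \ref{prp:root} and \eqref{eq:weight}. Put $\mu=k\lambda$. The non-zero vector $x_{(-1)}^k\vac\in J^k\otimes\mathcal F_k$ has $H$-weight $\mu$ and conformal weight
\[
k=\frac{k^2(\gamma,\gamma)}2=\frac{(\mu,\mu)}2+\frac{k^2(\alpha,\alpha)}2 .
\]
The last summand is the lowest conformal weight of $\mathcal F_k$. Hence $J^k$ contains a non-zero homogeneous vector $w$ of $H$-weight $\mu$ and conformal weight at most $(\mu,\mu)/2$.

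Since $\mu$ has integral eigenvalues on $V$, the module
\[
(J^k)^{(-\mu)}\cong V^{(-\mu)}\boxtimes J^k
\]
is a simple current. By \eqref{eq:flow}, the conformal weight of $w$ in this module is at most
\[
\tfrac12(\mu,\mu)-(\mu,\mu)+\tfrac12(\mu,\mu)=0 .
\]
Lemma \ref{lem:zero} shows that the module is $V$. Thus $J^k\cong V^{(\mu)}$, and $N$ divides $k$.

Part (3) is trivial if $h(J)\geq1$. Otherwise part (2) gives $h(J)\geq1-1/k\geq1-1/N$.
\end{proof}

We turn to twisted modules. Let $V$ be strongly rational and holomorphic. We write $\Out(V)$ for the quotient of $\Aut(V)$ by the normal subgroup generated by the automorphisms $\exp(a_{(0)})$ with $a\in V_1$. For an automorphism $g$ of finite order, the following facts are known.
\begin{enumerate}
\item[(a)] There is a unique irreducible $g$-twisted module $V(g)$ \cite{DLM00}.
\item[(b)] The fixed-point subalgebra $V^g$ is strongly rational \cite{CM}. An automorphism of $V$ which fixes $V^g$ pointwise is a power of $g$ \cite{DM97}.
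\item[(c)] Every irreducible $V^g$-module is a simple current and occurs in $V(g^i)$ for exactly one element $g^i$ of $\langle g\rangle$. This element is multiplicative under the fusion product \cite{EMS,McR}.
\end{enumerate}
Statement (c) does not require a positivity hypothesis. By \cite{McR}, the category $\Rep(V^g)$ is the equivariantization of the $\langle g\rangle$-graded category of twisted $V$-modules. The latter is pointed because its trivial component has only one simple object. Its equivariantization is pointed as well, since $g$ fixes each simple object and the irreducible projective representations of a cyclic group are one-dimensional.

\begin{cor}\label{cor:twisted}
Let $V$ be strongly rational and holomorphic. Let $g\neq1$ be an automorphism of finite order, let $N$ be its order in $\Out(V)$, and let $\rho$ be the conformal weight of $V(g)$. Then
\[
\rho>0\qquad\text{and}\qquad\rho\geq1-\frac1N .
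\]
If $\rho<1$ and $g$ fixes no non-zero vector of $V_1$, then $\rho=1-1/k$ for a multiple $k$ of the order of $g$.
\end{cor}

\begin{proof}
We may assume that $\rho<1$. Choose an irreducible $V^g$-submodule $J\subset V(g)$ with $h(J)=\rho$. By (c) it is a simple current of $V^g$ which is not isomorphic to $V^g$. Theorem \ref{thm:main}, applied to $V^g$, gives $\rho>0$. It also gives an integer $k$ and an element $\mu\in(V^g)_1$ such that
\[
\rho\geq1-1/k,\qquad J^k\cong(V^g)^{(\mu)} .
\]

Since $V$ is a finite sum of irreducible $V^g$-modules, $\mu_{(0)}$ acts semisimply on $V$ with rational eigenvalues of bounded denominator. So $V^{(\mu)}$ is an irreducible twisted module for the inner automorphism $\sigma=\exp(\pm2\pi i\mu_{(0)})$. The eigenvalues of $\mu_{(0)}$ on $V^g$ are integral, so $\sigma$ is a power of $g$ by (b). The module $V^{(\mu)}\cong V(\sigma)$ contains $(V^g)^{(\mu)}\cong J^k$. By (c) we conclude that $g^k=\sigma$. Thus $N$ divides $k$, which proves the bound.

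If $(V^g)_1=0$, then $\rho=1-1/k$ and $\mu=0$, so that $g^k=1$.
\end{proof}

\begin{cor}\label{cor:pointed}
Let $V$ be strongly rational.
\begin{enumerate}
\item A simple current extension of $V$ has no vectors of negative weight, and its weight zero space is $\C\vac$.
\item If all irreducible $V$-modules are simple currents, then $d(J)=1$ and $q(J)=e^{2\pi ih(J)}$ for each of them.
\end{enumerate}
\end{cor}

\begin{proof}
A simple current extension is the direct sum of $V$ and of non-trivial simple currents, so (1) follows from Theorem \ref{thm:main}. In (2), all irreducible modules other than $V$ have positive weight. Hence all dimensions are positive, and \eqref{eq:spin} gives the formula for $q(J)$.
\end{proof}

We call a simple vertex operator superalgebra holomorphic if it is its only irreducible module up to a change of parity.

\begin{cor}\label{cor:super}
A holomorphic $\Z$-graded vertex operator superalgebra with strongly rational even part has trivial odd part.
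\end{cor}

\begin{proof}
Suppose that $W=V\oplus J$ is such a superalgebra, with even part $V$ and odd part $J\neq0$. Then $J$ is a simple current of order $2$ with $q(J)=-1$ \cite{CKL,CKM}. Its twist is $\theta_J=1$, because $W$ is $\Z$-graded.

The double braiding with $J$ acts by a sign on each irreducible $V$-module. This defines a $\Z/2\Z$-grading of $\Rep(V)$, which is faithful because $\Rep(V)$ is modular.

If $M$ is irreducible with sign $+1$, then $M\oplus(J\boxtimes M)$ is a $W$-module \cite{CKL,CKM}. It has $W$ as a composition factor up to parity, so $M$ is $V$ or $J$. Hence the trivial component has Frobenius--Perron dimension $2$, and so does the other component \cite[Theorem 3.5.2]{EGNO}.

If $M$ is irreducible with sign $-1$, then $\theta_{J\boxtimes M}=-\theta_M$, so $M\not\cong J\boxtimes M$. The second component therefore has exactly two simple objects, each of Frobenius--Perron dimension one. Thus all irreducible $V$-modules are simple currents. Corollary \ref{cor:pointed} gives $q(J)=\theta_J=1$, a contradiction.
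\end{proof}

We conclude with three remarks on the range of these results.

\begin{remark}
The following examples show that the bounds are attained and that $k$ can be larger than $N$. In all of them $\lambda=0$. Here $K(\slt,n)$, for $n\geq2$, is the parafermion algebra, that is, the commutant of the Heisenberg subalgebra in the simple affine algebra $L_n(\slt)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
V & \text{module} & \text{weight} & N & k\\ \hline
K(\slt,n) & \text{basic parafermion} & 1-1/n & n & n\\
\text{minimal model, } c=-3/5 & \text{simple current with } d(J)=-1 & 3/4 & 2 & 4\\ \hline
V_{E_8}^{\otimes2} & \text{twisted by a transposition} & 1/2 & 2 & 2\\
V_{E_8}^{\otimes3} & \text{twisted by a $3$-cycle} & 8/9 & 3 & 9
\end{array}
\]
For $N=1$, lattice vertex operator algebras have inner simple currents of arbitrarily small positive weight.
\end{remark}

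\begin{remark}
If $d(J)=1$ in Theorem \ref{thm:main}(2), then $V$ contains a copy of $K(\slt,k)$. Indeed, by part (1) of the theorem all conformal weights on $A^{[\pm2]}$ are positive. So $x_{(n)}x=y_{(n)}y=0$ for $n\geq1$, and by skew-symmetry also for $n=0$. By \eqref{eq:comm}, the vectors $x$, $k\gamma$ and $ky$ generate a quotient of the universal affine algebra of $\slt$ at level $k$. Since $x_{(-1)}^{k+1}\vac=0$, this quotient is $L_k(\slt)$ \cite[\S 6.6]{LL}. It commutes with the orthogonal complement of $\gamma$ in $\widetilde H$. Its subalgebra $K(\slt,k)$ therefore commutes with $\alpha$ and lies in $V\otimes\vac$.
\end{remark}

\begin{remark}
Invertibility is essential in Theorem \ref{thm:main}, as the module of weight $-1/5$ in the introduction shows. The bound in Corollary \ref{cor:twisted} likewise requires $V$ to be holomorphic. The tensor square of the Ising model has $V_1=0$, but it has a module of weight $1/32$ twisted by the transposition. We make no claim about M\"oller's conjecture for non-holomorphic vertex operator algebras.
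\end{remark}

\begin{thebibliography}{DLM00}

\bibitem[Car17]{Car}
S.~Carnahan, \emph{Fricke Lie algebras and the genus zero property in Moonshine}, J. Phys. A \textbf{50} (2017).

\bibitem[CM16]{CM}
S.~Carnahan and M.~Miyamoto, \emph{Regularity of fixed-point vertex operator subalgebras}, arXiv:1603.05645.

\bibitem[CKL20]{CKL}
T.~Creutzig, S.~Kanade, and A.~R. Linshaw, \emph{Simple current extensions beyond semi-simplicity}, Commun. Contemp. Math. \textbf{22} (2020).

\bibitem[CKM24]{CKM}
T.~Creutzig, S.~Kanade, and R.~McRae, \emph{Tensor categories for vertex operator superalgebra extensions}, Mem. Amer. Math. Soc. \textbf{295} (2024).

\bibitem[DJX13]{DJX}
C.~Dong, X.~Jiao, and F.~Xu, \emph{Quantum dimensions and quantum Galois theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6441--6469.

\bibitem[DLM96]{DLM96}
C.~Dong, H.~Li, and G.~Mason, \emph{Simple currents and extensions of vertex operator algebras}, Comm. Math. Phys. \textbf{180} (1996), 671--707.

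\bibitem[DLM97]{DLM97}
C.~Dong, H.~Li, and G.~Mason, \emph{Regularity of rational vertex operator algebras}, Adv. Math. \textbf{132} (1997), 148--166.

\bibitem[DLM00]{DLM00}
C.~Dong, H.~Li, and G.~Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem[DLN15]{DLN}
C.~Dong, X.~Lin, and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem[DM97]{DM97}
C.~Dong and G.~Mason, \emph{On quantum Galois theory}, Duke Math. J. \textbf{86} (1997), 305--321.

\bibitem[DM04]{DM04}
C.~Dong and G.~Mason, \emph{Rational vertex operator algebras and the effective central charge}, Int. Math. Res. Not. (2004), no.~56, 2989--3008.

\bibitem[DM06]{DM06}
C.~Dong and G.~Mason, \emph{Integrability of $C_2$-cofinite vertex operator algebras}, Int. Math. Res. Not. (2006).

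\bibitem[EMS20]{EMS}
J.~van Ekeren, S.~M\"oller, and N.~R. Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. \textbf{759} (2020), 61--99.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr., vol. 205, Amer. Math. Soc., 2015.

\bibitem[FHL93]{FHL}
I.~B. Frenkel, Y.-Z. Huang, and J.~Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104} (1993).

\bibitem[Hua08]{Hua}
Y.-Z. Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. \textbf{10} (2008), 871--911.

\bibitem[HKL15]{HKL}
Y.-Z. Huang, A.~Kirillov, Jr., and J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. \textbf{337} (2015), 1143--1159.

\bibitem[LL04]{LL}
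J.~Lepowsky and H.~Li, \emph{Introduction to vertex operator algebras and their representations}, Progr. Math., vol. 227, Birkh\"auser, 2004.

\bibitem[Li94]{Li94}
H.~Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra \textbf{96} (1994), 279--297.

\bibitem[Li96]{Li96}
H.~Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. \textbf{193} (1996), 203--236.

\bibitem[Li97]{Li97}
H.~Li, \emph{The physics superselection principle in vertex operator algebra theory}, J. Algebra \textbf{196} (1997), 436--457.

\bibitem[Mas14]{Mas}
G.~Mason, \emph{Lattice subalgebras of strongly regular vertex operator algebras}, Conformal field theory, automorphic forms and related topics, Springer, 2014, pp.~31--53.

\bibitem[McR21]{McR}
R.~McRae, \emph{Twisted modules and $G$-equivariantization in logarithmic conformal field theory}, Comm. Math. Phys. \textbf{383} (2021), 1939--2019.

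\bibitem[M\"ol16]{Mol}
S.~M\"oller, \emph{A cyclic orbifold theory for holomorphic vertex operator algebras and applications}, Ph.D. thesis, TU Darmstadt, 2016, arXiv:1611.09843.

\bibitem[PPV17]{PPV}
N.~M. Paquette, D.~Persson, and R.~Volpato, \emph{BPS algebras, genus zero and the heterotic Monster}, J. Phys. A \textbf{50} (2017).

\bibitem[SWW26]{SWW}
K.~Sun, H.~Wang, and B.~Williams, \emph{Singular automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[Tui95]{Tui}
M.~P. Tuite, \emph{On the relationship between Monstrous Moonshine and the uniqueness of the Moonshine module}, Comm. Math. Phys. \textbf{166} (1995), 495--532.

\bibitem[ZF85]{ZF}
A.~B. Zamolodchikov and V.~A. Fateev, \emph{Nonlocal (parafermion) currents in two-dimensional conformal quantum field theory and self-dual critical points in $Z_N$-symmetric statistical systems}, Sov. Phys. JETP \textbf{62} (1985), 215--225.

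\end{thebibliography}

\end{document}
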